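\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\A{{\mathbf A}}
\def\C{{\mathbf C}}
\def\N{{\mathbf N}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\PP{{\mathbf P}}
\def\Pp{{\mathcal P}}
\def\Oo{{\mathcal O}}
\def\Ff{{\mathcal F}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\QQ{{\mathfrak Q}}
\def\Gp{G^{\rm perf}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Limits of Abhyankar semivaluations]{Valuations of noetherian local domains as limits of Abhyankar semivaluations}
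\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A18, 14B05, 14M25}

\begin{abstract}
We show that every valuation dominating a noetherian local domain $R$ is the limit of a sequence of Abhyankar semivaluations if and only if $R$ is universally catenary. Here each element of $R$ eventually has its exact value and initial form. If $R$ is excellent, the value groups and residue fields can be taken inside those of the valuation, up to $p$-power roots in residue characteristic $p$. This extends an approximation theorem stated by Teissier for rational valuations of complete equicharacteristic domains. His statement also asks for finitely generated semigroups. We obtain them for real rational valuations of rational rank $r$ on power series rings in at least $2r$ variables over a perfect field, and show that on singular rings they need not exist for any $r\geq 2$.
\end{abstract}
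\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(R,m,k)$ is a noetherian local domain with field of fractions $K$, and $\nu$ is a valuation of $K$ whose ring $(R_\nu,m_\nu,k_\nu)$ dominates $R$. We write $\Phi$ for its group, $\Gamma=\nu(R\setminus\{0\})$ for its semigroup, $r(\nu)$ for the rational rank of $\Phi$, and $d(\nu)$ for the transcendence degree of $k_\nu$ over $k$. The valuation is \emph{rational} if $k_\nu=k$. By \cite[Theorem 1]{Ab},
$$r(\nu)+d(\nu)\leq \dim R .$$
In the case of equality $\nu$ is called \emph{Abhyankar}, and then the group $\Phi$ and the extension $k_\nu/k$ are finitely generated. A \emph{semivaluation} $(P,\mu)$ of $R$ consists of a prime ideal $P$ and a valuation $\mu$ of $\kappa(P)=\Frac (R/P)$ dominating $R/P$. It is Abhyankar if $r(\mu)+d(\mu)=\dim R/P$.

Teissier's approach to local uniformization calls for a reduction of arbitrary valuations to Abhyankar ones. As a step in this direction, \cite[Theorem 4.7]{Te1} (see also \cite[Theorem 5.1]{Te2}) asserts the following for $R$ complete and equicharacteristic and $\nu$ rational. There is a sequence of rational Abhyankar semivaluations $(P_t,\nu_t)$, whose semigroups $\Gamma_t$ are finitely generated subsemigroups of $\Gamma$, such that each $f\neq 0$ satisfies $\nu_t(f)=\nu(f)$ for large $t$. We remove all three hypotheses from the approximation statement, and we examine finite generation. The results, Theorems \ref{main} and \ref{fg} in the last section, are as follows.
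\begin{enumerate}
\item All valuations dominating $R$ are limits of Abhyankar semivaluations if and only if $R$ is universally catenary. The characteristic, the rank and the residue field extension are arbitrary, and initial forms are preserved as well as values.
\item Let $R$ be excellent and let $p$ be the characteristic exponent of $k$. Then the $\nu_t$ can be chosen with values in $\Phi[1/p]$ and residue fields in the perfect closure of $k_\nu$.
\item Let $\nu$ be rational, of rank one and rational rank $r$, on $k[[y_1,\ldots,y_s]]$ with $k$ perfect. If $r<s$, we can arrange that the normalization of $R/P_t$ is a power series ring on which $\nu_t$ is monomial. If $2r\leq s$, we can also make $\Gamma_t$ finitely generated.
\item For rational valuations of arbitrary complete domains, finite generation can always be had when $r(\nu)=1$, and for no other value of $r(\nu)$. There are counterexamples of dimension $n$ and rational rank $r$ whenever $2\leq r\leq n$.
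\end{enumerate}
By (4), the theorem of \cite{Te1} cannot hold as stated, and we use no result of that paper. Remark \ref{short} lists the parts of its statement which we neither prove nor disprove.

The closest earlier result is due to Kuhlmann \cite[Theorem 1]{Ku1}, following work of Kuhlmann and Prestel in characteristic zero. It says that a place of an algebraic function field can be replaced by an Abhyankar place with the same values and residues on a finite set, with the same control up to $p$-power roots. His argument, based on the model theory of tame fields, is an essential ingredient of (2). It applies to finitely many polynomial conditions, and our work consists in passing from these to power series, to rings which are not complete, and to higher rank. For excellent rings of residue characteristic zero one could instead derive (2) from Hironaka's theorem. The proof of (1) is independent of all this. It rests on the fact that a toric modification turns monomials with rationally independent values into a regular sequence. As for (4), Abhyankar valuations whose semigroup is not finitely generated are well known (see \cite{C1}). We show that the obstruction behind the classical example, a non-torsion point on a cubic curve, has an analogue in every dimension which affects all nearby semivaluations.

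\section{Valued noetherian local domains, their models and their quotients}

\subsection{Semivaluations with prescribed initial forms}
For $\phi\in\Phi$ let $\Pp_\phi$ (resp.\ $\Pp^+_\phi$) be the ideal of elements of $R$ of value $\geq\phi$ (resp.\ $>\phi$), and let $\gr_\nu R=\bigoplus_\phi\Pp_\phi/\Pp^+_\phi$. The same construction applied to $K$ gives a graded ring $G=\gr_\nu K$. Its homogeneous components are lines over $k_\nu$, and its non zero homogeneous elements, the initial forms $\ini_\nu f$, make up the group $K^*/(1+m_\nu)$.

Extend $\nu$ to an algebraic closure $\overline K$ and set $\overline G=\gr_\nu\overline K$. This ring is graded by $\Phi\otimes\Q$, and its group of non zero homogeneous elements is divisible. Let $\Gp\subset\overline G$ consist of the elements having a $p^e$-th power in $G$ for some $e$. It is graded by $\Phi[1/p]$, and its part of degree zero is the perfect closure of $k_\nu$. If $k$ has characteristic zero, then $\Gp=G$.

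\begin{definition}
Let $H$ be $\overline G$ or $\Gp$, and let $F\subset R\setminus\{0\}$ be finite. Consider semivaluations $(P,\mu)$ equipped with an embedding of graded $k$-algebras $\gr_\mu\kappa(P)\subset H$ which is strictly increasing on degrees. Such a semivaluation is an \emph{$F$-approximation of $\nu$ in $H$} if
$$f\notin P\quad\text{and}\quad\ini_\mu f=\ini_\nu f\qquad\text{for all }f\in F.$$
A sequence of them \emph{converges to $\nu$ in $H$} if, for every $F$, almost all its terms are $F$-approximations.
\end{definition}

An $F$-approximation satisfies $\mu(f)=\nu(f)$ on $F$. Moreover $r(\mu)\leq r(\nu)$ and $d(\mu)\leq d(\nu)$, with equality in both as soon as $F$ is large enough.

\begin{lemma}\label{seq}
Suppose that $F$ contains generators of $\Pp_\gamma$, and let $\mu$ be an $F$-approximation. Then $\mu\geq\gamma$ on $\Pp_\gamma$, and $\ini_\mu f=\ini_\nu f$ for all $f\in R$ with $\nu(f)=\gamma$. Consequently there are finite sets $F_t$ such that every sequence of $F_t$-approximations converges to $\nu$.
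\end{lemma}
\begin{proof}
Write $f=\sum a_ig_i$ in terms of the generators. Then $\mu(f)\geq\gamma$. For $\mu$ as for $\nu$, the class of $f$ in degree $\gamma$ is $\sum_{\nu(g_i)=\gamma}\overline a_i\ini_\nu g_i$, where $\overline a_i\in k$ is the residue of $a_i$. The last assertion follows because $\Gamma$ is countable.
\end{proof}

A \emph{model} of $R$ is the localization, at the center of $\nu$, of a ring $R[a_1,\ldots,a_l]$ with $a_i\in R_\nu$. Models of a universally catenary or excellent ring have the same property.

\begin{lemma}\label{model}
Let $R$ be universally catenary. If Abhyankar $F$-approximations in $H$ exist for all $F$ on a model $(R',m',k')$ of $R$, they exist for all $F$ on $R$.
\end{lemma}
\begin{proof}
Add to $F$ a common denominator of the $a_i$, take an Abhyankar approximation $(P',\mu)$ on $R'$, and set $P=P'\cap R$. Then $\kappa(P)=\kappa(P')$. The dimension formula \cite[Theorem 15.6]{Ma} gives $\dim R/P=\dim R'/P'+{\rm tr.deg}_kk'$, so $(P,\mu)$ is Abhyankar.
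\end{proof}
In particular, by adjoining representatives of a transcendence basis of $k_\nu$ over $k$, we may assume when convenient that $d(\nu)=0$.

\subsection{Toric modifications produce regular sequences}
Let $\Lambda$ be a finitely generated totally ordered group. A \emph{positive basis} $\beta=(\beta_1,\ldots,\beta_r)$ is a basis of $\Lambda$ made of positive elements, and $\langle\beta\rangle\simeq\N^r$ denotes the monoid it generates. This monoid is well ordered, by Dickson's lemma. Every finite subset of $\Lambda_{\geq0}$ lies in some $\langle\beta\rangle$ (see \cite[Proposition 2.3]{Te3}). Taking the sum of the coordinates, we get:
\begin{equation}\label{perron}
\begin{array}{c}\text{for every finite subset of $\Lambda_{>0}$ there is}\\ \text{a homomorphism $\ell\colon\Lambda\to\Z$ which is positive on it.}\end{array}
\end{equation}

Now let $\Lambda\subset\Phi$, and fix a homomorphism $\Lambda\to K^*$, $\lambda\mapsto x^\lambda$, with $\nu(x^\lambda)=\lambda$. Let $R_\beta$ be the model obtained by adjoining the $x^{\beta_i}$, and let $J_\beta$ be the ideal they generate in it. Let $R_\infty$ and $J_\infty$ be the filtered unions of the $R_\beta$ and of the $J_\beta$. Thus $J_\infty$ is generated by the $x^\lambda$ with $\lambda>0$. We say that $R_\beta$ is \emph{prepared} if $J_\infty\cap R_\beta=J_\beta$.

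The next proposition is a local analogue of flattening by toric or logarithmic blowing up, as in \cite{Ka} and \cite{Tev}.

\begin{proposition}\label{prep}
The ring $R_\beta$ is prepared as soon as $\langle\beta\rangle$ is large enough. If it is prepared, then $x^{\beta_1},\ldots,x^{\beta_r}$ is a regular sequence in $R_\beta$.
\end{proposition}
\begin{proof}
The quotient of $R[x^{\beta_1},\ldots,x^{\beta_r}]$ by the $x^{\beta_i}$ is a quotient of $R$, so it is already local. Hence $R_\beta=R+J_\beta$, and $J_\infty\cap R_\beta=(J_\infty\cap R)+J_\beta$. The ideal $J_\infty\cap R$ is finitely generated, so it lies in $J_\beta$ when $\langle\beta\rangle$ is large. This proves the first assertion.

Suppose that $R=R_\beta$ is prepared and write $J=J_\beta$. For $\lambda\in\langle\beta\rangle$ let $|\lambda|$ be the sum of its coordinates. For an ideal $M$ of the monoid $\langle\beta\rangle$, let $I(M)\subset R$ be generated by the $x^\alpha$ with $\alpha\in M$. We claim that, for $c\in R$ and $\lambda\in\langle\beta\rangle\setminus M$,
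$$cx^\lambda\in I(M)\ \Longrightarrow\ c\in J .$$

Consider a chain of monoid ideals $M_i$ with $cx^\lambda\in I(M_i)$, and let $M'$ be its intersection. For each $N$, some $M_i$ lies in $M'\cup\{|\alpha|\geq N\}$, so $cx^\lambda\in I(M')+J^N$. Krull's intersection theorem gives $cx^\lambda\in I(M')$. By Zorn's lemma we may therefore assume $M$ minimal with $cx^\lambda\in I(M)$.

If $M$ is empty, then $c=0$. Otherwise let $\alpha$ be its least element, and write $cx^\lambda=c'x^\alpha+g$ with $g\in I(M\setminus\{\alpha\})$. If $\alpha<\lambda$, division by $x^\alpha$ shows that $c'\in J_\infty\cap R=J$. Then $cx^\lambda\in I(M\setminus\{\alpha\})$, contrary to minimality. So $\alpha>\lambda$, and division by $x^\lambda$ gives $c\in J_\infty\cap R=J$, as claimed.

Applied to $M=\{|\alpha|\geq|\lambda|\}\setminus\{\lambda\}$, the claim shows that $\gr_JR$ is a polynomial ring over $R/J$ in the classes of the $x^{\beta_i}$. The sequence is therefore regular \cite[Theorem 16.3]{Ma}.
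\end{proof}

\begin{lemma}\label{sop}
Let $x_1,\ldots,x_r$ be a system of parameters of a noetherian local domain $B$, and let $\beta$ be a positive basis of an ordered group $\Lambda\simeq\Z^r$. There is a valuation $\mu$ dominating $B$, with values in $\Lambda\otimes\Q$, such that $\mu(x_i)=\beta_i$. It is Abhyankar and $d(\mu)=0$.
\end{lemma}
\begin{proof}
Define $x^\lambda$ by $x^{\beta_i}=x_i$. In $B[x^\lambda:\lambda>0]$, consider the ideal generated by $m_B$ and the $x^\lambda$ with $\lambda>0$. Suppose it is the unit ideal. Clearing denominators, we find in $B$ a relation $x^\alpha\in(x^{\alpha_1},\ldots,x^{\alpha_l})$ with $\alpha,\alpha_j\in\langle\beta\rangle$ and $\alpha_j>\alpha$. By (\ref{perron}), choose $\ell$ positive on the $\beta_i$ and the $\alpha_j-\alpha$. The $Z_i$ form a system of parameters of the local ring $B[Z_1,\ldots,Z_r]/(Z_i^{\ell(\beta_i)}-x_i)_i$. In this ring a monomial in the $Z_i$ of degree $\ell(\alpha)$ lies in $(Z_1,\ldots,Z_r)^{\ell(\alpha)+1}$. This contradicts the analytic independence of parameters \cite[Theorem 14.5]{Ma}.

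So our ideal is proper, and it lies in the maximal ideal of a valuation ring of $\Frac B$ containing $B[x^\lambda:\lambda>0]$. The value group contains $\Lambda$ as an ordered subgroup. The other assertions follow from Abhyankar's inequality.
\end{proof}

\subsection{Abhyankar valuations of rank one}
Abhyankar valuations have been uniformized for function fields in \cite{KK1} and \cite{C2}, and in equal characteristic with algebraically closed residue field in \cite{Te3}. We need the case of rank one for arbitrary excellent rings, so we include a proof.

\begin{proposition}\label{unif}
Let $R$ be excellent, $\nu$ Abhyankar of rank one, and $F\subset K^*$ finite. There is a regular model with residue field $k_\nu$ and regular parameters whose values form a basis of $\Phi$, in which each $f\in F$ is a unit times a Laurent monomial in these parameters.
\end{proposition}
\begin{proof}
Take $\Lambda=\Phi\subset\R$ and $r=r(\nu)$. Passing to a model, we may assume that $k=k_\nu$, that $f/x^{\nu(f)}$ is a unit of $R$ for $f\in F$, and that $R=R_\beta$ is prepared. By the dimension formula, $R$ and all its models have dimension $r$. So $J=J_\beta$ is $m$-primary, say of colength $e$. We shall reach $J=m$. Let $I_\gamma\subset R$ be generated by the $x^\lambda$ with $\lambda\in\langle\beta\rangle$ and $\lambda\geq\gamma$.

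\emph{Step 1: we may assume that $R_\nu$ is the integral closure of $R_\infty$.}
By Abhyankar's inequality, a valuation of $K$ dominating $R_\infty$ has rank one and can be normalized so that $x^\lambda$ has value $\lambda$. Let $\mu_1,\ldots,\mu_s$ be distinct valuations of this kind. The approximation theorem for independent valuations gives, after clearing denominators, elements $b_1,\ldots,b_s\in R\setminus\{0\}$ with $\mu_i(b_i)<\mu_i(b_j)$ for $j\neq i$. Set
$$Q_\gamma=\{f\in R:\ \mu_i(f)\geq\gamma+\mu_i(b_i)\ \text{for all } i\},$$
and define $Q_\gamma^+$ with strict inequalities. For $\lambda\in\langle\beta\rangle$, the $b_jx^\lambda$ are linearly independent in the $k$-vector space $Q_\lambda/Q^+_\lambda$. Let $N(\gamma)$ be the number of $\lambda\in\langle\beta\rangle$ with $\lambda<\gamma$, and let $\eta=\max\mu_i(b_i)$. Then
$$sN(\gamma)\leq{\rm length}(R/Q_\gamma)\leq{\rm length}(R/I_{\gamma+\eta})\leq eN(\gamma+\eta).$$
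Since $N(\gamma)$ is asymptotic to a constant times $\gamma^r$, we get $s\leq e$.

There are thus finitely many such valuations. Adjoin to $R$ an element of $R_\nu$ which has negative value for all of them except $\nu$, and prepare again. Now $R_\nu$ is the only valuation ring of $K$ dominating $R_\infty$, so it is the integral closure of $R_\infty$.

\emph{Step 2: an order function.}
For $f\in R\setminus\{0\}$ there is a largest $\lambda\in\langle\beta\rangle$ with $f\in I_\lambda$, since such $\lambda$ are at most $\nu(f)$. Call it $\omega(f)$. Then $f$ is the sum of $cx^{\omega(f)}$, with $c\in R\setminus J$, and of a combination of monomials of larger value. As $R$ is prepared,
$$f\in x^{\omega(f)}R_\infty\setminus x^{\omega(f)}J_\infty .$$
This property characterizes $\omega(f)$ in $\Lambda$. If $\langle\beta'\rangle\supset\langle\beta\rangle$, the ring $R_{\beta'}$ is also prepared. So $\omega$ extends to $R_{\beta'}\setminus\{0\}$, with values in $\langle\beta'\rangle$.

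\emph{Step 3: conclusion.}
Let $f\in R\setminus\{0\}$ and $\delta=\nu(f)$. By Step 1, $f/x^\delta$ satisfies a monic equation, of degree $q$ say, over some $R_{\beta'}$ containing $x^\delta$. All its powers then lie in $x^{-q\delta}R_{\beta'}$, so $f^j\in x^{(j-q)\delta}R_{\beta'}$. Therefore $\omega(f^j)-(j-q)\delta$ lies in $\langle\beta'\rangle$ and is at most $q\delta$. It takes only finitely many values, and hence $\omega(f^j)/j$ tends to $\delta$ in the vector space $\Lambda\otimes\R$. This has two consequences.

First, $\delta\in\langle\beta\rangle$. Second, if $\delta>n\max\beta_i$, then $f^j\in J^{nj}$ for large $j$, so that $f$ is integral over $J^n$. The completion of $R$ is reduced, so by Rees's theorem \cite{Re} the integral closure of $J^n$ lies in $J$ for large $n$. Thus $J$ contains all elements of sufficiently large value.

Finally let $f\in m\setminus\{0\}$. Since $k=k_\nu$ and $\nu(f)\in\langle\beta\rangle\setminus\{0\}$, we can increase the value of $f$ by subtracting an element $cx^{\nu(f)}$ of $J$. After finitely many steps we arrive in $J$. So $m=J$, and $R$ is regular.
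\end{proof}

\subsection{A reminder about tame fields}
We use three facts about tame valued fields, stated in \cite{Ku1} and proved there or in \cite{Ku2}. Here $p$ is the characteristic exponent of the residue field.
\begin{itemize}
\item[(a)] Every valued field has an algebraic extension which is a tame field, whose value group is the $p$-divisible hull of the given one and whose residue field is the perfect closure of the given one.
\item[(b)] Let $L_0$ be relatively algebraically closed in a tame field $(L,v)$, with algebraic residue field extension. Then $L_0$ is tame, it has the same residue field as $L$, and $vL/vL_0$ is torsion free.
\item[(c)] A tame field is existentially closed, as a valued field, in every extension with the same value group and residue field.
\end{itemize}
The following consequence is the main step of the argument of \cite{Ku1}.

\begin{lemma}\label{tame}
Let $K_0\subset K$ be a subfield. Assume that the residue field extension is algebraic and that $\Phi/\nu(K_0^*)$ has rational rank $\rho$. There is a valued extension $(L_0,v)$ of $K_0$, of transcendence degree $\rho$ and with $\gr_vL_0\subset\Gp$, having the following property. For each finitely generated $K_0$-algebra $C\subset K$ and each finite $F\subset C\setminus\{0\}$, some $K_0$-homomorphism $C\to L_0$ preserves the initial forms of the elements of $F$.
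\end{lemma}
\begin{proof}
Take $L\supset K$ as in (a). Every homogeneous element of $\gr_vL$ has a $p^e$-th power in $G$, so $\gr_vL$ embeds in $\Gp$. Adjoin to $K_0$ a family of $\rho$ elements of $K$ whose values are rationally independent modulo $\nu(K_0^*)$, and let $L_0$ be the algebraic closure in $L$ of the resulting field. By (b), $L_0$ is tame and $\gr_vL_0=\gr_vL$. For $f\in F$ choose $c_f\in L_0$ with the same initial form as $f$. The equations of a finite presentation of $C$, together with the inequalities $v(f-c_f)>v(c_f)$, have a solution in $L$. By (c) they have one in $L_0$.
\end{proof}

\subsection{Lowering the dimension in rank one}
We use Cohen's structure theorem together with Gabber's complement in characteristic $p$ \cite[Th\'eor\`eme 7.1]{GO}. \emph{A complete noetherian local domain is finite and generically separable over a subring $W[[X_1,\ldots,X_l]]$ with the same residue field, where $W$ is a field in equal characteristic and a Cohen ring in mixed characteristic.}

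We also use Newton's lemma. Let $\Oo_E$ be the ring of a complete valuation $v$ of rank one. Let $g_1,\ldots,g_s$ be polynomials over $\Oo_E$ and $a$ a point with coordinates in $\Oo_E$; power series are allowed if these coordinates lie in the maximal ideal. Let $\Delta$ be an $s\times s$ minor of the jacobian matrix. \emph{If $v(g_i(a))>2v(\Delta(a))$ for all $i$, the $g_i$ have a common zero $a'$ with $v(a'-a)\geq\min_iv(g_i(a))-v(\Delta(a))$.}

\begin{proposition}\label{complete}
Let $R$ be complete, $\nu$ of rank one with $d(\nu)=0$, and $F\subset R\setminus\{0\}$ finite. There are a complete valued field $(E,v)$ with $\gr_vE\subset\Gp$ and a local homomorphism $\psi\colon R\to\Oo_E$, inducing the identity of $k$, such that
$$\ini_v\psi(f)=\ini_\nu f\quad(f\in F)\qquad\text{and}\qquad\dim R/\ker\psi\leq r(\nu).$$
\end{proposition}
\begin{proof}
Choose $S=W[[X_1,\ldots,X_l]]\subset R$ as above. Let $z\in R$ be a primitive element, with minimal polynomial $Q\in S[Z]$. Then $Q'(z)\neq0$ and $Q'(z)R\subset S[z]=S[Z]/(Q)$. Let $\Ff\subset S[Z]$ consist of the $X_i$, of $Q'$, and of polynomials representing $Q'(z)f$ for $f\in F$. Choose $\gamma$ larger than $\nu(\Theta(z))$ for all $\Theta\in\Ff$, and then $N$ with $N\nu(X_i)>2\gamma$ for all $i$. For $\Theta\in S[Z]$, let $\Theta^*\in W[X,Z]$ be obtained by dropping the terms of degree $\geq N$ in $X$. Then $\Theta^*(X,z)$ and $\Theta(z)$ have the same initial form for $\Theta\in\Ff$, and $\nu(Q^*(X,z))>2\gamma$.

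Apply Lemma \ref{tame} with $K_0=\Frac W$ and $C=K_0[X,z]$, so that $\rho=r(\nu)-\dim W$. We obtain $a\in L_0^l$ and $b\in L_0$ with $v(b)\geq0$ and
$$\ini_v\Theta^*(a,b)=\ini_\nu\Theta(z)\quad(\Theta\in\Ff),\qquad v(Q^*(a,b))>2\gamma .$$
Let $E$ be the completion of $L_0$. Since $v(a_i)=\nu(X_i)$, the substitution $X=a$ defines a local homomorphism $S\to\Oo_E$, and the displayed relations remain true without the stars. Newton's lemma gives a root $b'$ of $Q(a,Z)$ with $v(b'-b)>\gamma$. Sending $z$ to $b'$ defines $\psi\colon S[z]\to\Oo_E$, which preserves the initial forms of the $\Theta(z)$ for $\Theta\in\Ff$. As $\psi(Q'(z))\neq0$, it extends to $R\to E$ and preserves initial forms on $F$. Since $R$ is integral over $S$, this extension is a local homomorphism to $\Oo_E$.

The kernel of $W[X]\to L_0$ has height at least $l-\rho=\dim S-r(\nu)$. By flatness of $S$ over $W[X]$, so does $\ker\psi\cap S$. This gives the bound on the dimension.
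\end{proof}

\begin{proposition}\label{rankone}
If $R$ is excellent and $\nu$ has rank one, then $\nu$ has Abhyankar $F$-approximations in $\Gp$ for all $F$.
\end{proposition}
\begin{proof}
We may assume $d(\nu)=0$. Set $n=\dim R$ and $r=r(\nu)$. Enlarge $F$ so that its values generate a group of rational rank $r$, and so that $p\in F$ in mixed characteristic.

By continuity $\hat R$ maps to the completion of $K$, whose graded ring is $G$. The kernel meets $R$ in $(0)$. By excellence it lies in the regular locus of $\hat R$, which is open. Apply Proposition \ref{complete} to the image of $\hat R$, after adding to $F$ a non zero element coming from the ideal of the singular locus. We get $\psi\colon\hat R\to\Oo_E$, preserving initial forms on $F$, whose kernel $\q$ lies in the regular locus. By Abhyankar's inequality $\dim\hat R/\q=r$. As $\hat R$ is equidimensional \cite[Theorem 31.7]{Ma}, the ring $\hat R_\q$ has dimension $n-r$. We shall move $\psi$ slightly, so that $n-r$ independent equations of its kernel lie in $R$.

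Choose $W[[X_1,\ldots,X_l]]\subset\hat R/\q$ finite and generically separable. By formal smoothness, the map from $W$ lifts to $\hat R$. Write $\hat R=S/I$ with $S=W[[T_1,\ldots,T_N]]$, and let $\QQ\subset S$ be the preimage of $\q$. Its height is $s=N-l$. Since $S_\QQ/IS_\QQ$ is regular, $S_\QQ$ has regular parameters $g_1,\ldots,g_s\in S$ such that $g_1,\ldots,g_c$ lie in $I$ and generate $IS_\QQ$, where $s-c=n-r$. Choose $u\in S\setminus\QQ$ with $uI\subset(g_1,\ldots,g_c)$.

A vector of $(S/\QQ)^N$ annihilated by the matrix $(\partial g_i/\partial T_j)$ defines a continuous $W$-derivation of $S/\QQ$. By separability, this derivation is determined by its values on $X_1,\ldots,X_l$. So the matrix has rank $s$ modulo $\QQ$, and one of its $s\times s$ minors $\Delta$ satisfies $\psi(\Delta)\neq0$.

For $i\leq c$ set $\tilde g_i=g_i$. For $i>c$ choose $\tilde g_i\equiv g_i$ modulo $m_S^M$ such that the image of $\tilde g_i$ in $\hat R$ lies in $R$. Let $\tilde\Delta$ be the corresponding minor and $a=\psi(T)$. As $M$ grows, the $\tilde g_i(a)$ tend to $0$ and $\tilde\Delta(a)$ tends to $\Delta(a)\neq0$. Newton's lemma gives a zero $a'$ of the $\tilde g_i$ which tends to $a$. Let $\psi'\colon S\to\Oo_E$ agree with $\psi$ on $W$ and send $T$ to $a'$. For large $M$ we have $\psi'(u\tilde\Delta)\neq0$. Hence $\psi'(I)=0$, and for large $M$ the induced map on $\hat R$ still preserves initial forms on $F$.

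Let $\QQ'$, $\q'$ and $P$ be the kernels of $\psi'$ on $S$, $\hat R$ and $R$. Since $\tilde\Delta\notin\QQ'$, the $\tilde g_i$ are part of a regular system of parameters of $S_{\QQ'}$. Since $u\notin\QQ'$, we have $\hat R_{\q'}=S_{\QQ'}/(g_1,\ldots,g_c)$. So the last $n-r$ of the $\tilde g_i$ form a regular sequence in $\hat R_{\q'}$, and by faithful flatness in $R_P$. Therefore $\dim R/P\leq r$. The valuation $v\circ\psi'$ of $R/P$ has rational rank $r$, so it is the required Abhyankar approximation.
\end{proof}

\subsection{Perturbing a parametrization}
The next lemma is Whitney's general position argument, arranged so as to apply to finite fields too.

\begin{lemma}\label{whitney}
Let $s>r\geq 1$ and $N\geq1$, and let $\varphi_1,\ldots,\varphi_s\in k[[u]]=k[[u_1,\ldots,u_r]]$ have no constant term. There are polynomials $q_i\equiv\varphi_i$ modulo $(u)^N$ such that $k[[u]]$ is finite over $B=k[[q_1,\ldots,q_s]]$ and the $B$-module $k[[u]]/B$ has dimension at most $\max(0,2r-s)$.
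\end{lemma}
\begin{proof}
Let $Y_1$ be the variety of pairs $(a,b)$ of distinct points of $\A^r$, let $Y_2\subset Y_1$ be defined by $b=0$, and let $Y_3=\A^r\times\PP^{r-1}$ be the variety of points $a$ with a tangent direction. A polynomial $q$ defines a closed subset $V(q)$ of each $Y_j$: by $q(a)=q(b)$ in the first two cases, and by the vanishing of $dq$ on the direction in the third. Call an irreducible closed subset $Z\subset Y_j$ \emph{moving} if $a$ or $b$ takes infinitely many values on its geometric points.

For $Z$ moving, the $q$ with $Z\subset V(q)$ form a subalgebra of $k[u]$ of infinite codimension. Indeed, otherwise it would contain an ideal of finite codimension, namely its conductor. Some element $c$ of this ideal would satisfy $c(a)\neq0$, or $c(b)\neq 0$, at some geometric point of $Z$. That point cannot lie in all of $V(c),V(cu_1),\ldots,V(cu_r)$.

The polynomials congruent to $\varphi_i$ form an affine subspace of finite codimension, which is not covered by finitely many subspaces of infinite codimension. We can thus choose the $q_i$ successively so that $V(q_i)$ contains no moving component of $V(q_1)\cap\cdots\cap V(q_{i-1})$ in any $Y_j$. In the end, the moving components in $Y_j$ have dimension at most $\dim Y_j-s$.

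For $j=2$ this shows that the map $(q_1,\ldots,q_s)$ has a finite fiber over $0$, so $k[[u]]$ is finite over $B$. The ideal of the diagonal in $\A^r\times_{\A^s}\A^r$ is supported on the points off the diagonal and the ramification points. By the cases $j=1,3$, it has dimension at most $\max(0,2r-s)$. Completing at the origin, we get the same bound for the kernel of $k[[u]]\otimes_Bk[[u]]\to k[[u]]$. Outside the support of this $B$-module, the finite morphism $\Spec k[[u]]\to\Spec B$ is a monomorphism, hence a closed immersion, and so $k[[u]]/B$ vanishes there.
\end{proof}

\section{The basic obstruction to finite generation: the cone over a hypersurface}

We first extract a geometric consequence of finite generation. The beginning of the proof is the finitely generated case of the valuative Cohen theorem of \cite{Te3}.

\begin{lemma}\label{curve}
Let $B$ be a complete noetherian local domain with coefficient field $\C$, and let $\mu$ be a rational valuation of $B$ with finitely generated semigroup. Let $z_0,\ldots,z_n\in m_B$ satisfy $\mu(z_i)>\mu(z_0)$ for $i\geq1$. There are a system of parameters $z_0,f_2,\ldots,f_\rho$ of $B$ and an integer $N$ such that
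$$z_i^N\in(z_0^{N+1},f_2,\ldots,f_\rho)\qquad(i\geq1).$$
\end{lemma}
\begin{proof}
Choose $\xi_1=z_0,\xi_2,\ldots,\xi_s\in m_B$ whose values generate the semigroup. Let $I_\gamma$ be generated by the monomials $\xi^a$ of value $\geq\gamma$. We claim that $\Pp_\gamma=I_\gamma$. Suppose $f\in\Pp_\gamma\setminus I_\gamma$, and consider all $\delta$ with $f\in I_\gamma+\Pp_\delta$. By Chevalley's theorem applied to $B/\bigcap_\delta\Pp_\delta$, we have $\bigcap_\delta(I_\gamma+\Pp_\delta)=I_\gamma+\bigcap_\delta\Pp_\delta$. So $f+I_\gamma$ has an element of maximal value. But its value can be increased by subtracting a multiple of a monomial of $I_\gamma$. This proves the claim.

Write $\gr_\mu B=\C[U_1,\ldots,U_s]/{\mathfrak b}$. This is a domain of dimension $\rho=r(\mu)$, and $\mathfrak b$ is generated by finitely many homogeneous binomials $U^a-cU^b$. By the claim, each $\xi^a-c\xi^b$ is a finite combination of monomials of value $>\mu(\xi^a)$. Likewise each $z_i$ with $i\geq1$ is a finite combination of monomials of value $>\mu(z_0)$. By (\ref{perron}), choose $\ell$ positive on the $\mu(\xi_i)$ and preserving these finitely many strict inequalities.

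Let $\Ff_j$ be generated by the monomials with $\ell(\mu(\xi^a))\geq j$, and let $l=\ell(\mu(z_0))$. Then $\Ff_1=m_B$ and $z_i\in\Ff_{l+1}$ for $i\geq1$. Moreover $\gr_\Ff B$ is a quotient of $\C[U]/\mathfrak b$, graded by means of $\ell$. Complete $U_1$ to a homogeneous system of parameters of $\C[U]/\mathfrak b$, and substitute $\xi$ for $U$ to obtain $z_0,f_2,\ldots,f_\rho$. For all large $j$ we have $\Ff_j\subset z_0\Ff_{j-l}+(f_2,\ldots,f_\rho)+\Ff_{j+1}$. By iteration and Krull's theorem,
$$\Ff_j\subset z_0\Ff_{j-l}+(f_2,\ldots,f_\rho).$$
So our $\rho$ elements generate an $m_B$-primary ideal. They form a system of parameters because $\rho\leq\dim B$. For large $N$ we may apply the inclusion $N+1$ times to $z_i^N\in\Ff_{N(l+1)}$, which ends the proof.
\end{proof}

Let $n\geq2$, let $\iota\colon X\to\PP^n_\C$ be a smooth hypersurface of degree $e\geq n+1$, and let $h$ be the hyperplane class. Since $X$ carries a non zero regular $(n-1)$-form, the theorem of Mumford and Roitman (see \cite[Chapter 10]{V}) shows that ${\rm CH}_0(X)\otimes\Q$ has dimension greater than one. Choose $x\in X$ whose class is not in $\Q h^{n-1}$, and coordinates $z_0,\ldots,z_n$ such that $x=(1:0:\cdots:0)$. Let $R$ be the completed local ring at the vertex of the cone over $X$. It is a normal domain of dimension $n$. Let $Y\to\Spec R$ be the blowing up of $m$. Its exceptional divisor is $X$, with normal bundle $\Oo_X(-1)$.

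\begin{proposition}\label{obstr}
Let $(P,\mu)$ be a rational semivaluation of this ring $R$, with $\dim R/P\geq2$ and $\mu(z_i)>\mu(z_0)$ for $i\geq1$. Then its semigroup is not finitely generated.
\end{proposition}
\begin{proof}
Otherwise apply Lemma \ref{curve} to $B=R/P$. Let $\Sigma\subset Y$ be the strict transform of a two-dimensional component of the zero set of $f_3,\ldots,f_\rho$ in $\Spec B$. The divisor of $f_2$ on $\Sigma$ is $D+C$, where $C$ is a one-cycle on $X$ and $D$ is a non zero effective cycle with no component in $X$. By the lemma, each $z_i/z_0$ with $i\geq1$ has positive order on the normalization of each component of $D$. So $D$ meets $X$ only at $x$.

Intersection with the Cartier divisor $X$ respects rational equivalence \cite[\S\S 2.4, 20.1]{F}. Hence $a[x]-h\cdot C=0$ in ${\rm CH}_0(X)$ for some integer $a>0$. On the other hand $\iota_*C$ is equivalent to a multiple of a line, so $eh\cdot C=\iota^*\iota_*C=\deg(C)h^{n-1}$. This contradicts the choice of $x$.
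\end{proof}

\begin{example}\label{ex}
Let $2\leq r\leq n$, and let $z_0,w_2,\ldots,w_n$ be regular parameters of $Y$ at $x$. Choose $\varphi_{r+1},\ldots,\varphi_n\in\C[[u_2]]$ algebraically independent over $\C(u_2)$. Following Osgood, map $\hat\Oo_{Y,x}$ to $\C[[u_1,\ldots,u_r]]$ by
$$z_0\mapsto u_1,\qquad w_j\mapsto u_1u_j\quad(j\leq r),\qquad w_j\mapsto u_1\varphi_j\quad(j>r).$$
This map is injective, as one sees on the coefficient of each power of $u_1$. A monomial valuation with rationally independent positive real weights then induces a rational valuation $\nu$ of $R$, of rank one and rational rank $r$, with $\nu(z_i)>\nu(z_0)$ for $i\geq1$.

Consider a rational semivaluation which takes the same values as $\nu$ on $z_0,\ldots,z_n$ and on two elements with rationally independent values. By Abhyankar's inequality Proposition \ref{obstr} applies to it, so its semigroup is not finitely generated.
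\end{example}

\section{The approximation theorems}

We return to an arbitrary pair $(R,\nu)$.

\begin{proposition}\label{ucat}
If $R$ is universally catenary, then $\nu$ has Abhyankar $F$-approximations in $\overline G$ for all $F$.
\end{proposition}
\begin{proof}
Choose a finitely generated subgroup $\Lambda\subset\Phi$ of rational rank $r=r(\nu)$ containing $\nu(F)$, and monomials $x^\lambda$. By Lemma \ref{model} we may assume that $d(\nu)=0$, that $f/x^{\nu(f)}$ is a unit of $R$ for $f\in F$, and that $R=R_\beta$ is prepared. By Proposition \ref{prep}, the $x^{\beta_i}$ can be completed by elements $y_j$ to a system of parameters. Let $P$ be a minimal prime over the $y_j$ with $\dim R/P=r$. The $x^{\beta_i}$ form a system of parameters of $R/P$. Lemma \ref{sop} gives an Abhyankar valuation $\mu$ of $R/P$ with $\mu(x^\lambda)=\lambda$, with values in $\Lambda\otimes\Q$, and with $k_\mu$ algebraic over $k$.

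Embed $k_\mu$ over $k$ in the part of degree zero of $\overline G$, and send $\ini_\mu x^\lambda$ to $\ini_\nu x^\lambda$. By divisibility, the resulting homomorphism on $k_\mu^*\times\Lambda$ extends to the group of all non zero homogeneous elements of $\gr_\mu\kappa(P)$. On degrees it necessarily induces the inclusion in $\Lambda\otimes\Q$. Since the homogeneous components are lines over $k_\mu$, we obtain an embedding $\gr_\mu\kappa(P)\subset\overline G$. It preserves the initial form of each $f\in F$, because $f$ is a unit times a monomial.
\end{proof}

\begin{proposition}\label{exc}
If $R$ is excellent, then $\nu$ has Abhyankar $F$-approximations in $\Gp$ for all $F$.
\end{proposition}
\begin{proof}
We use induction on the rank. In rank zero $R$ is a field and there is nothing to prove. Otherwise $\nu$ is composed of a valuation $\nu_1$ of rank one, with center $\p$, and a valuation $\overline\nu$ of $k_{\nu_1}$ of smaller rank than $\nu$. We decompose the extension of $\nu$ to $\overline K$ in the same way.

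\emph{Step 1: we may assume that $\nu_1$ is Abhyankar on $R_\p$.}
Proposition \ref{rankone} gives an Abhyankar $F$-approximation $(PR_\p,\mu_1)$ of $\nu_1$, where $P\subset\p$, with $\gr_{\mu_1}\kappa(P)\subset(\gr_{\nu_1}K)^{\rm perf}$. Compose $\mu_1$ with the restriction of $\overline\nu$ to $k_{\mu_1}$. As the embedding is $\kappa(\p)$-linear, the resulting valuation $\mu$ dominates $R/P$.

For a composite valuation, the group of non zero initial forms is the quotient of that of the coarser valuation by the group of units congruent to $1$ for the residual valuation. So our embedding induces an embedding $\gr_\mu\kappa(P)\subset\overline G$ preserving initial forms on $F$. Its image lies in $\Gp$, because the characteristic exponent of $\kappa(\p)$ is $1$ or $p$. The perfect closure of $\gr_\mu\kappa(P)$ then also lies in $\Gp$. Hence it suffices to prove the proposition for $(R/P,\mu)$, whose rank is at most that of $\nu$.

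\emph{Step 2: we may assume that $R_\p$ is regular.}
Apply Proposition \ref{unif} to $(R_\p,\nu_1)$ and $F$. We get a regular model $T$ with parameters $x_1,\ldots,x_s$. It is obtained by adjoining elements $a_i$, among which we include the $x_j$. If $\nu(a_i)<0$, then $a_i$ is a unit of $T$, and we replace it by its inverse. Now the $a_i$ define a model of $(R,\nu)$ whose localization at the center of $\nu_1$ is $T$. By Lemma \ref{model} we may assume that $R_\p=T$ and $x_j\in R$. Then $k_{\nu_1}=\kappa(\p)$, and with $X_j=\ini_\nu x_j$ we have
$$G=(\gr_{\overline\nu}\kappa(\p))[X_1^{\pm1},\ldots,X_s^{\pm1}].$$
Each $f\in F$ is a monomial in the $x_j$ times a fraction $a_f/b_f$ with $a_f,b_f\in R\setminus\p$.

\emph{Step 3: lifting an approximation of $\overline\nu$.}
Choose $g\in R\setminus\p$ such that $g\p\subset(x_1,\ldots,x_s)$ and $(R/\p)_g$ is regular. By induction, $\overline\nu$ has an Abhyankar approximation $(\q/\p,\overline\mu)$ on $R/\p$, in $(\gr_{\overline\nu}\kappa(\p))^{\rm perf}$, for the set consisting of $g$, the $a_f$ and the $b_f$. As $g\notin\q$, the ring $R_\q/(x_1,\ldots,x_s)=R_\q/\p R_\q$ is regular. Let $y_1,\ldots,y_c$ lift a regular system of parameters of it. Since $\dim R_\q\geq s+c$, the ring $R_\q$ is regular with parameters $x,y$.

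Set $P=(y_1,\ldots,y_c)R_\q\cap R$. On the regular ring $R_\q/PR_\q$ take the monomial valuation with the rationally independent weights $\nu_1(x_j)$. Its residue field is $\kappa(\q)$. Let $\mu$ be its composite with $\overline\mu$. Then
$$\gr_\mu\kappa(P)=(\gr_{\overline\mu}\kappa(\q))[X_1^{\pm1},\ldots,X_s^{\pm1}]\subset\Gp ,$$
where the degrees are ordered lexicographically on both sides. The initial forms of the elements of $F$ are preserved, because those of the $a_f$, $b_f$ and $x_j$ are. Finally $R$ is catenary, so $\dim R/P=s+\dim R/\q=r(\mu)+d(\mu)$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a noetherian local domain.
\begin{enumerate}
\item Every valuation $\nu$ dominating $R$ is the limit in $\overline G$ of a sequence of Abhyankar semivaluations $(P_t,\nu_t)$ if and only if $R$ is universally catenary.
\item If $R$ is excellent, the sequence can be chosen to converge in $\Gp$. The $\nu_t$ then have values in $\Phi[1/p]$ and residue fields in the perfect closure of $k_\nu$.
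\item For any such sequence, $\dim R/P_t=r(\nu)+d(\nu)$ for large $t$. If $\nu$ has rank one and $\gamma\in\Phi$, then for large $t$
$$\min(\nu_t(f),\gamma)=\min(\nu(f),\gamma)\qquad\text{for all }f\in R,$$
and $\gr_{\nu_t}(R/P_t)$ coincides with $\gr_\nu R$ in degrees $<\gamma$. If moreover $R$ is complete, the $m$-adic order of $P_t$ tends to infinity.
\end{enumerate}
\end{theorem}
\begin{proof}
The existence statements follow from Propositions \ref{ucat} and \ref{exc} and Lemma \ref{seq}. For large $t$ we have $r(\nu_t)=r(\nu)$ and $d(\nu_t)=d(\nu)$, which gives the dimension. In rank one, $\Pp_\gamma$ contains a power of $m$, so $\Gamma$ has only finitely many elements $\delta<\gamma$. Lemma \ref{seq}, applied to these $\delta$ and to $\gamma$, gives the next two assertions of (3). In particular $P_t\subset\Pp_\gamma$ for large $t$. The last assertion then follows from Chevalley's theorem, since $\bigcap_\gamma\Pp_\gamma=(0)$.

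It remains to prove the necessity in (1). Suppose that $R$ is not universally catenary. By \cite[Theorem 31.6]{Ma}, $\hat R$ has a minimal prime $\q$ with $e=\dim\hat R/\q<\dim R$. We have $e\geq1$, and $\q\cap R=(0)$ by flatness. Lemma \ref{sop} gives a real valuation $\hat\nu$ of rational rank $e$ dominating $\hat R/\q$. Its restriction $\nu$ to $K$ has the same value group, because $R$ is dense in $\hat R$.

Let $(P_t,\nu_t)$ converge to $\nu$. Each $\nu_t$ is real, so it extends by continuity to a semivaluation $(\hat P_t,\hat\nu_t)$ of $\hat R$ with the same group and residue field. Choose $g\in\hat R\setminus\q$ lying in all the other minimal primes. Write $g=g_0+g_1$ with $g_0\in R$ and $g_1\in m^N\hat R$, where $N\nu(m)>\hat\nu(g)$. For large $t$, $\nu_t$ agrees with $\nu$ on $g_0$ and on generators of $m$. Then $\hat\nu_t(g)=\hat\nu(g)$ is finite, which forces $\hat P_t\supset\q$. Hence, for large $t$,
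$$e=r(\nu_t)\leq r(\nu_t)+d(\nu_t)\leq\dim\hat R/\hat P_t\leq e .$$
So $\hat P_t=\q$ and $P_t=(0)$. Since $e<\dim R$, the semivaluation $\nu_t$ is not Abhyankar.
\end{proof}

In \cite[Remark 4.8]{Te1}, approximation by Abhyankar valuations of $K$ itself is deduced when $r(\nu)=\dim R-1$. No such restriction is needed.

\begin{corollary}\label{true}
If $R$ is excellent, there are Abhyankar valuations $\tilde\nu_t$ of $K$ dominating $R$, with the same residue fields as the $\nu_t$ of Theorem \ref{main}(2), such that each $f\in K^*$ satisfies $\tilde\nu_t(f)=\nu(f)$ for large $t$. Here the group of $\nu_t$ is viewed as a convex subgroup of that of $\tilde\nu_t$.
\end{corollary}
\begin{proof}
For large $t$ the prime $P_t$ does not contain the ideal of the singular locus, so $R_{P_t}$ is regular. Compose with $\nu_t$ the lexicographic valuation attached to a regular system of parameters of $R_{P_t}$. This adds $\dim R_{P_t}=\dim R-\dim R/P_t$ to the rational rank.
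\end{proof}

\begin{theorem}\label{fg}
Let $\nu$ be a rational valuation of rational rank $r$ on an excellent local domain $R$. Write $\Gamma_t$ for the semigroup of $\nu_t$ on $R/P_t$.
\begin{enumerate}
\item If $r=1$, the semigroups $\Gamma_t$ given by Theorem \ref{main} are finitely generated.
\item Let $R=A[[y_1,\ldots,y_s]]$, where $A$ is a complete equicharacteristic noetherian local domain with perfect residue field $k$, for instance $A=k$. Let $\nu$ have rank one. If $s>r$, the sequence of Theorem \ref{main}(2) can be chosen so that the normalization of $R/P_t$ is $k[[u_1,\ldots,u_r]]$ and $\nu_t$ is monomial on it. If $s\geq2r$, one can arrange in addition that $\Gamma_t$ has finite complement in $\N^r$, and so is finitely generated.
\item For all $2\leq r\leq n$ there are a complete normal local $\C$-algebra of dimension $n$ and a rational valuation $\nu$ of it, of rank one and rational rank $r$, with the following property. If $\nu_t$ are rational semivaluations such that each $f\neq0$ satisfies $\nu_t(f)=\nu(f)$ for large $t$, then $\Gamma_t$ is not finitely generated for large $t$.
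\end{enumerate}
\end{theorem}
\begin{proof}
In (1), $\Gamma_t$ is isomorphic to a submonoid of $\N$. Assertion (3) is Example \ref{ex}.

For (2), let $F$ be a finite set whose values generate a group of rational rank $r$. Take an Abhyankar $F$-approximation $(P,\mu)$ in $\Gp$. It is rational, since $k$ is perfect. Apply Proposition \ref{unif} to $R/P$ and complete the regular model. We obtain a local homomorphism of $k$-algebras $\varphi\colon R\to k[[u]]=k[[u_1,\ldots,u_r]]$ and a monomial valuation of $k[[u]]$ with rationally independent real weights. Its graded ring lies in $\Gp$, and $\varphi$ preserves initial forms on $F$. Because the rank is one, there is an $N$ such that every homomorphism congruent to $\varphi$ modulo $(u)^N$ also preserves them.

Apply Lemma \ref{whitney} to the $\varphi(y_i)$. Let $\varphi'$ agree with $\varphi$ on $A$ and send $y_i$ to $q_i$. Then
$$B=k[[q_1,\ldots,q_s]]\subset R/\ker\varphi'\subset k[[u]].$$
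If $s>r$, the extension $B\subset k[[u]]$ is finite and birational. So $k[[u]]$ is the normalization of $R/\ker\varphi'$, and the monomial valuation gives an Abhyankar $F$-approximation. If $s\geq2r$, then $R/\ker\varphi'$ has finite codimension in $k[[u]]$. The monomials whose exponents are not in its semigroup are linearly independent modulo this subring, so there are finitely many of them. We conclude by Lemma \ref{seq}.
\end{proof}

\begin{remark}\label{short}
1) In positive residue characteristic we do not prove that $\Gp$ can be replaced by $G$, as the statement of \cite{Te1} would have it. The perfect closure enters our proof only through Lemma \ref{tame}. Removing it would have a strong consequence. By Corollary \ref{true}, a function field with a rational place would have a rational Abhyankar place. By \cite{KK1} and \cite{KK2}, a large field would then be existentially closed in every extension with a rational place. This is the hypothesis (R4) of \cite{ADF}, a consequence of local uniformization which is left open in \cite{KK2}. A proof of resolution in positive characteristic has recently been announced (see \cite[Remark 2]{PS}); nothing here depends on it.

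2) We do not obtain the inclusions $\Gamma_t\subset\Gamma$. In any rank each element of $\Gamma$ lies in almost all $\Gamma_t$, and in rank one the two semigroups eventually agree below any given bound. The growth of the $m$-adic order of $P_t$ is proved only in rank one.

3) We do not know whether the $\Gamma_t$ of Theorem \ref{fg}(2) can be made finitely generated for power series rings with $r<s<2r$. The first open case is $r=2$, $s=3$.
\end{remark}

\end{document}
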